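\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chara}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\rig}{\mathrm{rig}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
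\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Picard groups of moduli of abelian covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite abelian group $G$ and every $h\geq 1$, we give generators and relations for the integral Picard group of the moduli stack of totally ramified $G$-covers of curves of genus $h$. The local monodromies are arbitrary, the branch points may or may not be ordered, and the characteristic is only required not to divide $|G|$. This extends Pagani's theorem on the rational Picard group for $h=1$, and the results of Poma, Talpo and Tonini on uniform cyclic covers. Without total ramification, we show that after inverting $|G|$ the Picard group is that of the moduli of the \'etale part of the cover. As an application, we find the Picard number of the moduli of admissible double covers, and confirm a conjecture of Pagani.
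\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary of the results}
This paper is about line bundles on the moduli stacks of branched covers of curves with a fixed abelian Galois group $G$. Such a cover is called \emph{totally ramified} if its local monodromies generate $G$. Pagani \cite[Theorem 3]{Pag} proved that the moduli of totally ramified abelian covers of \emph{elliptic} curves have trivial \emph{rational} Picard group. We determine the \emph{integral} Picard group, for base curves of \emph{every} genus $h\geq1$.

Let $\cM$ be the stack of $G$-covers of smooth curves of genus $h$ with monodromy $\gamma_i\in G$ along a reduced divisor $D_i$ of degree $n_i$, for $1\leq i\leq r$. The $\gamma_i$ may be repeated or zero, so the case of ordered branch points and markings is the one where all $n_i$ equal $1$. If the $\gamma_i$ generate $G$, the line bundles that define the cover are indexed by a lattice $\Lambda$, which contains $\Z^r=\bigoplus\Z e_i$ with index $|G|$. Their determinants of cohomology and Deligne pairings give classes $\tau(u)$ and $\langle u,v\rangle$ on $\cM$, for $u,v\in\Lambda$. These symbols formally span a free abelian group $Q(\Lambda)$ of rank $r(r+3)/2$. Our main result, Theorem \ref{main}, says that for $h\geq2$
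\[
\Pic\cM\ \cong\ \Pic\cM_h\ \oplus\ \frac{Q(\Lambda)}{\big(\langle e_i,e_j\rangle\ (i<j),\ \ \epsilon_i\,\tau(-e_i)\big)},
\]
where $\epsilon_i=1$ if $n_i=1$ or the characteristic is $2$, and $\epsilon_i=2$ otherwise. For $h=1$ there are further relations, which we also determine. They make the group finite, and Corollary \ref{order} gives its order when the points are ordered.

We also treat covers that are not totally ramified. Theorem \ref{etale} shows that, on every component of the moduli stack, passing to the maximal \'etale subcover induces an isomorphism of Picard groups once $|G|$ is inverted. Example \ref{kummer} shows that integrally new classes can appear, so the hypothesis of Theorem \ref{main} is needed.

Finally, Corollary \ref{double} computes the Picard number of the moduli of admissible double covers of genus $g\geq 2h$ of curves of genus $h\geq2$. For $h\geq3$ it is $(h+1)(g-2h)+\lfloor 5h/2\rfloor+4$, and for $h=2$ it is one less. The asymptotic value $(h+1)g+o(g)$ is \cite[Conjecture 1]{Pag}.

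\subsection{Literature and the state of the art}
The closest earlier result is due to Poma, Talpo and Tonini \cite[Theorem A]{PTT}, who extend the genus-$0$ computation of Arsie and Vistoli \cite{AV}. They find the integral Picard group for uniform cyclic covers with $n$ unordered branch points, which is our case $r=1$. For $h=1$ they assume that the characteristic does not divide $n$. For $h\geq2$ they assume characteristic $0$ and $n>2h-2$, with slightly stronger bounds for $h=2,3$. Their method is to present the stack as an open subset of a vector bundle over the universal Picard stack, and then to apply the work of Melo and Viviani \cite{MV}.

We take from \cite{PTT} the idea of comparing with a stack of line bundles, and we use the computation by Fringuelli and Viviani \cite{FV1} of the Picard group of the universal stack of torus bundles. For $h=1$ the vector bundle argument then carries over. For $h\geq2$ it fails when some $n_i$ is small, and in particular whenever the points are ordered. Moreover, the divisors where two branch points collide can be reducible. Most of the paper deals with these two difficulties.

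Over $\mathbb{C}$, Kordek \cite{Kor} proved finite generation, under some restrictions, for Picard groups of moduli of curves with abelian symmetry. The rational Picard groups of moduli of \'etale abelian covers are known for $h\geq5$ by Hain \cite{Hain} and Putman \cite{Put}. For recent work on the rational cohomology of moduli of double covers, see \cite{Fon}.

\subsection{Further directions}
Two questions on covers that are not totally ramified are not settled here. The first is the Picard group of the moduli of \'etale covers itself, which for $h=1,2$ involves modular curves and Siegel modular threefolds of arbitrary level. The second is the $|G|$-primary information that is lost in Theorem \ref{etale}.

\subsection{Notation}\label{notation}
The ground field $k$ is algebraically closed, and $|G|$ is invertible in $k$. We fix compatible roots of unity, so that the character group of $G$ is $G^\vee=\Hom(G,\Q/\Z)$. We put $\fo=\Z[1/|G|,\zeta]$, with $\zeta$ a primitive $|G|$-th root of unity. Picard groups are those of stacks, and are written additively. The Jacobian of a curve $C$ is called $J$.

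We write $\cM_h$ for the stack of smooth curves of genus $h$, and $\lambda$ for the Hodge class. The stack $\cM_1$ is the classifying stack of the universal elliptic curve over $\cM_{1,1}$, so $\Pic\cM_1=(\Z/12)\lambda$ by \cite{FO}. The group $\Pic\cM_h$ has rank $0$ for $h=2$ and rank $1$ for $h\geq3$; in characteristic $0$ it is $(\Z/10)\lambda$ and $\Z\lambda$ respectively (see \cite{AC}, \cite{FV2}). The \emph{generic curve} is the curve at a geometric generic point of $\cM_h$.

Two standard facts will be used repeatedly.
\begin{itemize}
\item[(M)] If $s$ is invertible in $k$, the monodromy of $\cM_h$ on $J[s]$ is the full symplectic group (\cite[Section 5]{DM}, and \cite{KM} for $h=1$). In particular it is transitive on the points of each given order.
\item[(S)] (Seesaw.) Let $\mathcal{Y}\to\cS$ be representable, smooth and proper with connected geometric fibers, and let $\cS$ be smooth and connected. Then pull-back identifies $\Pic\cS$ with the group of classes on $\mathcal{Y}$ that are trivial on the geometric generic fiber.
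\end{itemize}

\section{Moduli spaces of abelian covers of curves}

\subsection{General setting}
Fix $h,r\geq1$, elements $\gamma_1,\dots,\gamma_r$ of $G$, and positive integers $n_1,\dots,n_r$ with $\sum n_i\gamma_i=0$. Put $n=\sum n_i$ and $\fS=\prod\fS_{n_i}$.

\begin{definition}
An object of $\cM$ over a scheme $S$ consists of
\begin{enumerate}
\item a family $C\to S$ of smooth projective connected curves of genus $h$;
\item disjoint divisors $D_1,\dots,D_r\subset C$, with $D_i$ finite \'etale of degree $n_i$ over $S$;
\item a $G$-cover of $C$, smooth over $S$ and possibly disconnected, which is \'etale outside the $D_i$ and has local monodromy $\gamma_i$ along $D_i$.
\end{enumerate}
The morphisms are the $G$-equivariant cartesian diagrams.
\end{definition}

Thus $\cM$ is the quotient by $\fS$ of an open and closed substack of $\cM_{h,n}(BG)$, see \cite{ACV}. The stacks of \cite{Pag} are rigidified along $G$; we return to them in Remark \ref{rigid}.

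Let $R\subset G$ be the subgroup generated by the $\gamma_i$, and let $E=G/R$. Let $\cM^{\et}$ be the stack defined by the group $E$, zero monodromies and the same degrees $n_i$. Dividing a cover by $R$ gives a morphism
\[
\pi\colon\cM\to\cM^{\et}.
\]
In the totally ramified case, $E=0$ and $\cM^{\et}=[\cM_{h,n}/\fS]$.

\subsection{Moduli stacks via building data}
We rephrase Pardini's building data \cite{Par} in a way that allows the branch points to collide. Define
\[
\Lambda=\{(q,\chi)\in\Q^r\times G^\vee\ :\ q_i\equiv\chi(\gamma_i)\bmod\Z\ \text{ for all } i\},\qquad \deg(q,\chi)=\sum n_iq_i\in\Z.
\]
This is an extension of $G^\vee$ by $\Z^r=\bigoplus\Z e_i$, and its torsion subgroup is $E^\vee$. Let $T$ be the diagonalizable group with character group $\Lambda$. A $T$-torsor on a curve is the same as a symmetric monoidal functor $u\mapsto L_u$ from $\Lambda$ to line bundles.

\begin{definition}
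The stack $\cX$ parametrizes a smooth curve $C$ of genus $h$, \emph{arbitrary} effective divisors $D_i$ of degree $n_i$, a $T$-torsor on $C$, and isomorphisms $L_{e_i}\cong\cO_C(D_i)$. We write $\cX^{\et}$ and $\cX_0$ for the analogous stacks for the group $E$ and for the trivial group.
\end{definition}

The inclusion $\Z^r\oplus E^\vee\subset\Lambda$ has quotient $R^\vee$, and gives a morphism $\pi\colon\cX\to\cX^{\et}$. The stack $\cX^{\et}$ is smooth and proper over the stack $\cM_h(BE)$ of curves with an $E$-torsor, with fibers
\[
X_0=\prod_i\Sym^{n_i}C.
\]
For a curve $C$ we put $H=H_1(C,\Z/|G|)$, which we identify with $J[|G|]$.

\begin{proposition}\label{structure}
\begin{enumerate}
\item $\cM$ is the open substack of $\cX$ where $\sum D_i$ is \'etale.
\item The morphism $\pi$ is the composition of an $R$-gerbe $\cX\to\cX^{\rig}$ and a finite \'etale morphism $\cX^{\rig}\to\cX^{\et}$.
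\item Over a geometric point of $\cM_h(BE)$, the latter is a connected Galois cover $X\to X_0$ with group $A=H\otimes R$, whose monodromy is $H^r\to A$, $(a_i)\mapsto\sum a_i\otimes\gamma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{ACV}, a cover in $\cM$ is a $G$-torsor on the root stack of $C$ whose order along $D_i$ is the order of $\gamma_i$. It is given by a symmetric monoidal functor $\chi\mapsto F_\chi$, such that the stabilizers act trivially on $F_\chi(\sum q_iD_i)$ for all $u=(q,\chi)\in\Lambda$. These line bundles descend to line bundles $L_u$ on $C$. The inverse construction is $F_\chi=L_u(-\sum q_iD_i)$. This proves (1).

The morphism $\pi$ parametrizes the lifts of a torsor along $1\to R\to T\to\Gm^r\times E\to1$. At a geometric point the obstruction in $H^2(C,R)$ vanishes. Indeed, the homomorphism $\Z^r\oplus E^\vee\to\Pic C$ extends to $\Lambda$, because $\deg$ is integral on $\Lambda$ and $J$ is divisible. So lifts exist \'etale locally on the base. Their automorphism group is $R$, and their isomorphism classes form a torsor under $\Hom(R^\vee,J)$. This proves (2).

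It also shows that $X\to X_0$ is the pull-back, under the Abel--Jacobi map, of a translate of the isogeny $\Hom(\Lambda/E^\vee,J)\to J^r$. This isogeny has the monodromy stated in (3), which is surjective by the definition of $R$.
\end{proof}

In particular $\cX$ is smooth, and the components of $\cM$, of $\cM^{\et}$ and of $\cM_h(BE)$ correspond bijectively. The next lemma allows us to order the points on a fiber.

\begin{lemma}\label{ordering}
The variety $Y=X\times_{X_0}C^n$ is connected, and $\Pic X\to\Pic Y$ is injective.
\end{lemma}

\begin{proof}
The monodromy $H^n\to A$ is surjective, so $Y$ is connected. We have $X=Y/\fS$, and a line bundle on $X$ is the sheaf of invariants of its pull-back. If the pull-back is trivial, its linearization is a character of $\fS$ that is trivial on all stabilizers. This character is trivial, because $\fS$ has a fixed point on $Y$.
\end{proof}

\subsection{Tautological classes}
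For $u,v\in\Lambda$ we use the determinant of cohomology to define classes on $\cX$:
\[
\tau(u)=\det R\Gamma(C,L_u)-\lambda,\qquad \langle u,v\rangle=\tau(u+v)-\tau(u)-\tau(v).
\]
The second one is the Deligne pairing of $L_u$ and $L_v$, so it is biadditive. Let $Q(\Lambda)$ be the abelian group generated by symbols $\tau(u)$, subject only to this biadditivity. If $\Lambda$ is free with basis $u_1,\dots,u_r$, then $Q(\Lambda)$ is free on the $\tau(u_a)$ and the $\langle u_a,u_b\rangle$ with $a\leq b$, and
\begin{equation}\label{expand}
\tau\Big(\sum c_au_a\Big)=\sum_a c_a\tau(u_a)+\sum_a\binom{c_a}{2}\langle u_a,u_a\rangle+\sum_{a<b}c_ac_b\langle u_a,u_b\rangle .
\end{equation}
It is an extension of $\Lambda$ by $\Sym^2\Lambda$.

In the totally ramified case $T$ is a torus. We then let $\cB$ be the stack of smooth curves of genus $h$ with a $T$-torsor such that $\deg L_u=\deg u$ for all $u$, and we let $\cB_0$ be the same stack for the trivial group. Thus $\cX=\cX_0\times_{\cB_0}\cB$, and the classes $\tau(u)$ come from $\cB$. When $h=1$, Serre duality gives
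\begin{equation}\label{serre}
\langle u,u\rangle-2\tau(u)=\tau(-u)-\tau(u)=\deg(u)\,\lambda .
\end{equation}
In our notation, the unpointed case of \cite[Theorem B]{FV1} reads as follows. It holds in every characteristic.

\begin{theorem}[Fringuelli--Viviani]\label{FV}
Let $T$ be a torus. For $h\geq2$ we have $\Pic\cB=\Pic\cM_h\oplus Q(\Lambda)$. For $h=1$, the group $\Pic\cB$ is the quotient of $\Pic\cM_1\oplus Q(\Lambda)$ by the relations \eqref{serre}.
\end{theorem}

In particular, $\Pic\cB_0\to\Pic\cB$ is injective, and becomes an isomorphism after inverting $|G|$.

\subsection{The diagonals}\label{diagonals}
The complement $\Delta$ of $\cM$ in $\cX$ is the union of the reduced divisors $\Delta_{ij}$ where $D_i$ meets $D_j$ (for $i<j$), and $\Delta_{ii}$ where $D_i$ is not reduced (for $n_i\geq2$). Put
\[
\epsilon_i=\begin{cases}1&\text{if } n_i=1 \text{ or } \chara k=2,\\ 2&\text{otherwise.}\end{cases}
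\]
We have $\tau(-e_i)=-\det\Gamma(\cO_{D_i})$. Hence in $\Pic\cX$
\begin{equation}\label{classes}
[\Delta_{ij}]=\langle e_i,e_j\rangle\ \ (i<j),\qquad [\Delta_{ii}]=\epsilon_i\tau(-e_i)\ \ (n_i\geq2),\qquad \tau(-e_i)=0\ \ (n_i=1).
\end{equation}
Indeed, $\Delta_{ij}$ is cut out by the resultant, and if $\chara k\neq2$ then $\Delta_{ii}$ is cut out by the discriminant. In characteristic $2$ the Vandermonde determinant is symmetric, so it descends to a section of $\tau(-e_i)$, and this section cuts out $\Delta_{ii}$. These equations remain reduced on each geometric fiber $X$.

Given $\Delta_{ij}$ with $i\leq j$, let $R_{ij}\subset R$ be generated by the monodromies at the $n-2$ points that do not collide. It contains $\gamma_i+\gamma_j$, so $R/R_{ij}$ is cyclic, generated by $\gamma_i\equiv-\gamma_j$. Let $m_{ij}$ be the order of $R/R_{ij}$. If $m_{ij}>1$, then either $i<j$ and $n_i=n_j=1$, or $i=j$ and $n_i=m_{ii}=2$.

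\begin{lemma}\label{components}
The irreducible components of $\Delta_{ij}$ in $X$ form a torsor under the quotient $H\otimes(R/R_{ij})$ of $A$.
\end{lemma}

\begin{proof}
The corresponding divisor in $X_0$ is the image of a generically injective map from the product of $C$, which records the double point, and of the symmetric powers that record the other $n-2$ points. By Proposition \ref{structure}, the image in $A$ of the fundamental group of this smooth variety is $H\otimes R_{ij}$.
\end{proof}

In the totally ramified case these components have natural labels. Suppose $m=m_{ij}>1$. The lattice $\Lambda\subset\Q^r$ contains
\[
v_{ij}=(e_i-e_j)/m\quad(i<j),\qquad\text{respectively}\qquad v_{ii}=e_i/2 .
\]
On $\Delta_{ij}$ the line bundle $\eta=L_{v_{ij}}$ is $m$-torsion. On $\Delta_{ii}$, where $D_i=2x$, the same holds for $\eta=L_{v_{ii}}(-x)$. By Lemma \ref{components}, the loci $\Delta_{ij,\eta}$ with a fixed $\eta\in J[m]$ are the components of $\Delta_{ij}$ in $X$. By (M), the components of $\Delta_{ij}$ in $\cX$ are obtained by fixing the order of $\eta$.

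\subsection{An example: the trivial group}
The following case is essentially known, and it is the base for the others.

\begin{proposition}\label{trivial}
For $h\geq2$ the map $\Pic\cB_0\to\Pic\cX_0$ is surjective. Its kernel $K_0$ has as a basis the classes $\tau(-e_i)$ with $n_i=1$.
\end{proposition}

\begin{proof}
The weak Franchetta theorem states that the Picard group of the universal curve over $\cM_{h,a}$ is generated by $\Pic\cM_{h,a}$, the dualizing sheaf and the sections (\cite{AC}, \cite{Sch}, and \cite{FV2} for all genera and characteristics). Let $\mathcal{C}^n$ be the $n$-th fiber power of the universal curve over $\cM_h$. By induction, $\Pic\mathcal{C}^n/\Pic\cM_h$ is generated by the $n$ cotangent classes and the $\binom n2$ diagonals. They form a basis, being independent on a fiber $C^n$.

By Lemma \ref{ordering} and (S), the group $\Pic\cX_0/\Pic\cM_h$ embeds in the $\fS$-invariant part, which has the orbit sums as a basis. These orbit sums are the pull-backs of $\tau(-e_i)-\tau(e_i)$, of $\tau(-e_i)$ for $n_i\geq2$, and of $\langle e_i,e_j\rangle$ for $i<j$. Together with the $\tau(-e_i)$ for $n_i=1$, which vanish on $\cX_0$, these elements form a basis of $Q(\Z^r)$. We conclude by Theorem \ref{FV}.
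\end{proof}

\section{The Picard group of moduli of abelian covers}

\subsection{Reduction to \'etale covers}
In this subsection there is no hypothesis on the ramification.

\begin{theorem}\label{etale}
For all $h\geq1$, the map $\pi^*\colon\Pic(\cM^{\et})[1/|G|]\to\Pic(\cM)[1/|G|]$ is an isomorphism.
\end{theorem}

The idea is to decompose $\Pic X$ under the group $A$, and to show that the components of $\Delta$ account exactly for the nontrivial characters. Let $\Div_\Delta X$ be the group of divisors on $X$ supported on $\Delta$. For an $A$-module $P$ and a character $\psi\colon A\to\fo^*$, write $P_\psi$ for the $\psi$-eigenspace of $P\otimes\fo$. This is an exact functor of $P$.

\begin{lemma}\label{eigen}
Let $\psi$ be a nontrivial character of $A$. If $h=1$, then $(\Pic X)_\psi=0$. If $h\geq2$ and $C$ is generic, then $(\Div_\Delta X)_\psi\to(\Pic X)_\psi$ is an isomorphism.
\end{lemma}

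\begin{proof}
Let $\hat C\to C$ be the connected \'etale $H$-cover, and $\hat J$ its Jacobian. The map $\hat C^n\to C^n$ factors through $Y$, equivariantly for $H^n\to A$, and the degree of $\hat C^n\to Y$ is invertible in $\fo$. By Lemma \ref{ordering}, $(\Pic X)_\psi$ embeds in the eigenspace of $\Pic(\hat C^n)\otimes\fo$ for the pull-back $(\psi_1,\dots,\psi_n)$ of $\psi$ to $H^n$. Since $\sum n_i\gamma_i=0$, the product of the $\psi_a$ is trivial. So \emph{at least two} of them are nontrivial.

The theorem of the cube gives an $H^n$-equivariant exact sequence
\[
0\to\bigoplus_a\Pic\hat C\to\Pic\hat C^n\to\bigoplus_{a<b}\End\hat J\to0 .
\]
Only one factor of $H^n$ acts on each summand on the left, and only two act on each summand on the right, by left and right multiplication. Our eigenspace therefore vanishes unless \emph{exactly two} components $\psi_a,\psi_b$ are nontrivial. In that case it is
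\[
p_\theta\,(\End\hat J\otimes\fo)\,p_\theta ,
\]
where $p_\theta\in\fo[H]$ is the idempotent of $\theta=\psi_b=\psi_a^{-1}$. If $h=1$, then $H$ acts trivially on $\hat J$, and this module is zero. If $h\geq2$, it is free with basis $p_\theta$, by Lemma \ref{end} in the Appendix.

The characters with exactly two nontrivial components are the nontrivial characters of the groups $H\otimes(R/R_{ij})$, and each of them determines its pair $(i,j)$. By Lemma \ref{components}, $(\Div_\Delta X)_\psi$ is free of rank $1$ for these characters, and zero for the other nontrivial ones.

It remains to follow a generator. The pull-back of $\Delta_{ij}$ to $\hat C^n$ is the sum of the graphs $\Gamma_\sigma=\{\hat x_b=\sigma\hat x_a\}$ for $\sigma\in H$. The multiplicity is $1$ if $i<j$, and $2$ if $i=j$, in which case $|G|$ is even. So a generator of $(\Div_\Delta X)_\psi$ pulls back to a unit times $\sum\theta(\sigma)^{-1}\Gamma_\sigma$, whose class is $|H|\,p_\theta$. The composition
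\[
(\Div_\Delta X)_\psi\to(\Pic X)_\psi\hookrightarrow\fo\,p_\theta
\]
is thus an isomorphism, and so is the first arrow.
\end{proof}

\begin{proposition}\label{localgen}
The group $\Pic(\cX)[1/|G|]$ is spanned over $\Z[1/|G|]$ by $\pi^*\Pic\cX^{\et}$ and the components of $\Delta$.
\end{proposition}

\begin{proof}
We invert $|G|$ throughout, so that $\cX$ and $\cX^{\rig}$ have the same Picard group. We work over one component $\cS$ of $\cM_h(BE)$, and let $X$ be the geometric generic fiber. Given a class $\xi$, subtract from it $|A|^{-1}\pi^*\mathrm{Nm}(\xi)$, where $\mathrm{Nm}$ is the norm of $\cX^{\rig}\to\cX^{\et}$. Then $\xi|_X$ has average zero under $A$.

If $h=1$, Lemma \ref{eigen} gives $\xi|_X=0$. If $h\geq2$, it shows that $\xi|_X$ is the class of a unique element of $(\Div_\Delta X)[1/|G|]$ with average zero. By uniqueness this element is invariant under monodromy, so it is the restriction of a combination of components of $\Delta$ in $\cX^{\rig}$. After subtracting this combination we again have $\xi|_X=0$. By (S), the class $\xi$ then comes from $\cS$.
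\end{proof}

\begin{proof}[Proof of Theorem \ref{etale}]
The norm shows that $\pi^*$ is injective. Since $\cX$ is smooth, $\Pic\cX\to\Pic\cM$ is surjective, so $\pi^*$ is surjective by Proposition \ref{localgen}.
\end{proof}

\begin{corollary}
If $k=\mathbb{C}$ and $h\geq5$, the rational Picard group of every component of $\cM$ has dimension $r+1$, and is pulled back from $[\cM_{h,n}/\fS]$.
\end{corollary}

\begin{proof}
For $h\geq5$, adding a full level structure does not change the rational Picard group of $\cM_{h,n}$, which has basis $\lambda$ and the cotangent classes (\cite{Hain}, \cite{Put}). The $\fS$-quotient of such a level cover is finite and surjective over any given component of $\cM^{\et}$. So the statement holds for $\cM^{\et}$, and Theorem \ref{etale} applies.
\end{proof}

\subsection{Totally ramified covers}
We can now state the main result.

\begin{theorem}\label{main}
Assume that $\gamma_1,\dots,\gamma_r$ generate $G$.
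\begin{enumerate}
\item If $h\geq2$, then $\Pic\cM$ is the quotient of $\Pic\cM_h\oplus Q(\Lambda)$ by the relations
\begin{equation}\label{relations}
\langle e_i,e_j\rangle=0\quad(1\leq i<j\leq r),\qquad \epsilon_i\,\tau(-e_i)=0\quad(1\leq i\leq r).
\end{equation}
\item If $h=1$, then $\Pic\cM$ is the quotient of $(\Z/12)\lambda\oplus Q(\Lambda)$ by \eqref{serre}, \eqref{relations}, and the following relations, where $u\in\Lambda$:
\begin{align}
\tau(u)+\lambda&=0 &&\text{if } su=e_i-e_j \text{ for some } s\geq1 \text{ and } i<j \text{ with } n_i=n_j=1,\label{rel1}\\
2\tau(u)&=0 &&\text{if } 2u=e_i \text{ for some } i \text{ with } n_i=2.\label{rel2}
\end{align}
\end{enumerate}
\end{theorem}

In this subsection we prove (1), so we assume total ramification and $h\geq2$. Let
\[
\rho\colon\Pic\cB\to\Pic\cX
\]
be the pull-back, let $K$ be its kernel, and let $t$ be the number of indices $i$ with $n_i=1$. Propositions \ref{trivial} and \ref{localgen} provide generators after inverting $|G|$, so the problem is to exclude unexpected divisibility by a prime $\ell$ dividing $|G|$. We do this first for tautological classes, by computing the cohomology of the pair $(\cB,\cX)$. We then do it for the components of $\Delta$, by intersecting with test surfaces.

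Write $H^q(\cB,\cX;-)$ for relative \'etale cohomology, that is, the cohomology of the cone of $R\Gamma(\cB,-)\to R\Gamma(\cX,-)$ shifted by $-1$.

\begin{lemma}\label{pair}
Let $\ell$ be a prime dividing $|G|$. The map $H^2(\cB_0,\cX_0;\mu_\ell)\to H^2(\cB,\cX;\mu_\ell)$ is an isomorphism of $\mathbb{F}_\ell$-vector spaces of dimension $t$.
\end{lemma}

\begin{proof}
All our stacks are defined over $\fo$. The stacks $\cB$ and $\cX$ are gerbes, banded by $T$ and $G$, over smooth proper families over $\cM_h$. So the higher direct images of $\mu_\ell$ on $\cM_h$ are locally constant and commute with base change. The groups $H^q(\cB_C,\cX_C;\mu_\ell)$ of the fibers therefore form local systems $\cH^q$. Define $\cH^q_0$ in the same way from $(\cB_0,\cX_0)$. We claim that
\begin{equation}\label{claim}
\cH^q=\cH_0^q=0\quad(q\leq1),\qquad \cH^2\cong\cH_0^2=\bigoplus_{n_i=1}H^2(\cP^1_C,C;\mu_\ell),
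\end{equation}
where $\cP^d_C$ is the stack of line bundles of degree $d$ on $C$, and the identifications are the natural maps.

Since $\cM_h$ is connected over $\fo$, it suffices to check this at one complex curve, which we take hyperelliptic. We replace quotient stacks by their Borel constructions; for instance, $\cP^d_C$ becomes $J\times\mathbb{CP}^\infty$. The map $\cB_C\to\cB_{0,C}$ is locally trivial. So $\cX_C\to\cB_C$ and $X_0\to\cB_{0,C}$ have the same homotopy fiber $\prod F_i$, where $F_i$ is the homotopy fiber of
\[
\Sym^{n_i}C\to\cP^{n_i}_C .
\]
This map is surjective on $\pi_1$, so $F_i$ is connected. The Serre spectral sequence gives the vanishing for $q\leq1$, and
\[
H^2(\cB_C,\cX_C;\mu_\ell)=\bigoplus_iH^1(F_i,\mu_\ell)^{\pi_1(\cB_C)}.
\]
If $n_i\geq2$, the same map is an isomorphism on $\pi_1$. It is also surjective on $\pi_2$, because the hyperelliptic pencil, with $n_i-2$ fixed points added, maps to a generator of $\pi_2(\mathbb{CP}^\infty)$. So $F_i$ is simply connected. If $n_i=1$, then $e_i$ has degree $1$, so it is primitive in $\Lambda$. Hence $\pi_1(\cB_C)=\Hom(\Lambda,H_1(C,\Z))$ surjects onto $\pi_1(\cP^1_C)$, and the $i$-th summand is $H^2(\cP^1_C,C;\mu_\ell)$. The same argument applies to $(\cB_0,\cX_0)$, which proves \eqref{claim}.

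By the Leray spectral sequence over $k$, both groups in the statement equal $H^0(\cM_h,\cH^2)$. Since $C\to\cP^1_C$ is an isomorphism on $H^1$, each summand of $\cH^2$ is the kernel of $H^2(\cP^1_C)\to H^2(C)$. We have
\[
H^2(\cP^1_C)=H^2(\Pic^1C)\oplus\mathbb{F}_\ell\,c,
\]
where $c$ is the Chern class of the fiber of the universal line bundle at a point of $C$. The class $c$ does not depend on the point, so it is monodromy invariant, and it restricts to a generator of $H^2(C)$. Each summand is thus isomorphic to the local system $H^2(\Pic^1C)$ of alternating forms on $H_1(C,\mathbb{F}_\ell)$.

By (M), an invariant form $\beta$ is preserved by all symplectic transvections. This means that
\[
(x\cdot y)\,\beta(y,z)+(z\cdot y)\,\beta(x,y)=0\qquad\text{for all }x,y,z.
\]
So $\beta(y,z)=0$ whenever $y\cdot z=0$, and $\beta$ is a multiple of the intersection form. Each of the $t$ summands therefore contributes one dimension.
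\end{proof}

\begin{proposition}\label{saturated}
We have $K=K_0$, and $\coker\rho$ has no $\ell$-torsion for any prime $\ell$ dividing $|G|$.
\end{proposition}

\begin{proof}
The group $\Pic\cM_h$ injects in $\Pic\cX$, so $K$ embeds in $Q(\Lambda)$ and is free. After inverting $|G|$, the map $\Pic\cB_0\to\Pic\cB$ is bijective and the map $\Pic\cX_0\to\Pic\cX$ is injective. So $K$ has rank $t$, and the index of $K_0$ in $K$ divides a power of $|G|$.

The invertible functions on $\cB$ and on $\cX$ are those of $\cM_h$. Hence $H^1(\cB,\cX;\Gm)=K$, and $\coker\rho$ embeds in $H^2(\cB,\cX;\Gm)$. The Kummer sequence gives
\[
0\to K/\ell K\to H^2(\cB,\cX;\mu_\ell)\to H^2(\cB,\cX;\Gm)[\ell]\to0 .
\]
By Lemma \ref{pair} the first two terms have dimension $t$. So the third vanishes, and $\coker\rho$ has no $\ell$-torsion. The same sequence for $(\cB_0,\cX_0)$, together with Lemma \ref{pair}, shows that $K_0/\ell K_0\to K/\ell K$ is bijective. So $\ell$ does not divide the index of $K_0$, and $K=K_0$.
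\end{proof}

\begin{lemma}\label{congruence}
Let $N$ be a power of $|G|$. On a geometric fiber $X$, consider a divisor
\[
B=\sum_{m_{ij}>1}\ \sum_{\eta\in J[m_{ij}]}b_{ij}(\eta)\,\Delta_{ij,\eta},
\]
where the integer $b_{ij}(\eta)$ depends on $\eta$ only through its order. If $[B]\in N\Pic X+\pi^*\Pic X_0$, then each function $b_{ij}$ is constant modulo $N$.
\end{lemma}

\begin{proof}
The class of $B$ in $H^2(X,\mu_N)$ comes from $X_0$. The hypothesis on the coefficients lets us extend $B$ to a relative divisor on the smooth proper family $\cX^{\rig}\to\cM_h$ over $\fo$. By smooth and proper base change, its class comes from $X_0$ on every geometric fiber. So we may assume that $C$ is a complex hyperelliptic curve, and that $B\cdot z\equiv0\pmod N$ for every $2$-cycle $z$ on $X$ whose image in $X_0$ is homologous to zero. Fix $(i,j)$, and write $b=b_{ij}$ and $m=m_{ij}$.

\emph{The case $i<j$.} Here $D_i$ and $D_j$ are single points $x_i$ and $x_j$. Choose standard generators $\alpha_1,\beta_1,\dots,\alpha_h,\beta_h$ of $\pi_1(C,p)$. Choose a separating simple closed curve $c$ through $p$, such that $\alpha_1$ and $\alpha_2$ meet $c$ only at $p$ and lie on opposite sides of it. Let $x_i$ run along $w=\alpha_1\alpha_2\alpha_1^{-1}\alpha_2^{-1}$ and let $x_j$ run along $c$. Keep the other points fixed, distinct, and away from these loops.

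We obtain a torus in $X_0$. Since $w$ and $c$ are homologous to zero in $C$, the torus is homologous to zero and lifts to $X$. It meets no diagonal other than $\Delta_{ij}$. The loop $w$ crosses $c$ four times, with alternating signs. Identify $J[m]$ with $H_1(C,\Z/m)$. Then a lift of the torus meets the components with labels $\eta$, $\eta+\alpha_1$, $\eta+\alpha_1+\alpha_2$ and $\eta+\alpha_2$, and every $\eta$ occurs for some lift. Hence
\[
b(\eta)-b(\eta+\alpha_1)+b(\eta+\alpha_1+\alpha_2)-b(\eta+\alpha_2)\equiv0\pmod N .
\]
If $\eta$ is a multiple of $\beta_1$, the last three arguments have order $m$, and so $b(\eta)\equiv b(\alpha_1)$. The multiples of $\beta_1$ realize all orders dividing $m$, so $b$ is constant modulo $N$.

\emph{The case $i=j$.} Here $n_i=m=2$. Let $b_0=b(0)$, and let $b_1$ be the value of $b$ at the other points of $J[2]$. Let $D_i$ run through the hyperelliptic pencil, keeping the other points fixed and general. This line meets $\Delta_{ii}$ transversally at the divisors $2w_1,\dots,2w_{2h+2}$, where the $w_a$ are the Weierstrass points. The other diagonals that it meets do not occur in $B$, since they involve $D_i$ and another divisor.

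On a lift of the line, $L_{v_{ii}}$ has a constant value $\eta(w_1)$, and every $\eta\in J[2]$ occurs. The lift meets the components with the $2h+2$ distinct labels $\eta(w_1-w_a)$. For $\eta=0$, its intersection number with $B$ is $b_0+(2h+1)b_1$. Since $2^{2h}>2h+2$, there is another lift for which no label is zero, and its intersection number is $(2h+2)b_1$. The two lifts have the same image in $X_0$, so $b_0\equiv b_1\pmod N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $X$ be the geometric generic fiber. We first show that $\Pic\cB\to\Pic\cM$ is surjective. Let $\xi\in\Pic\cX$. By Proposition \ref{localgen}, there is $N=|G|^a$ with $a\geq1$ such that
\[
N\xi=\pi^*\xi_0+[B],
\]
where $\xi_0\in\Pic\cX_0$ and $B$ is supported on $\Delta$. The diagonals with $m_{ij}=1$ can be absorbed in $\pi^*\xi_0$. By Section \ref{diagonals}, the divisor $B|_X$ then has the form considered in Lemma \ref{congruence}.

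The group $G$ acts on the line bundle $\xi$ through a character $\chi$. Choose $u=(q,\chi)\in\Lambda$ and a point $x$ of the generic curve. On $\cX_C$ the class $\xi-L_u|_x$ descends to $X$, and $N\cdot L_u|_x$ comes from $X_0$ because $Nu\in\Z^r$. Since $\Pic X$ injects in $\Pic\cX_C$, we get $[B|_X]\in N\Pic X+\pi^*\Pic X_0$.

By Lemma \ref{congruence}, we can write $B=NB'+\sum c_{ij}\Delta_{ij}$ with $c_{ij}\in\Z$ and $B'$ supported on $\Delta$. By Proposition \ref{trivial} and \eqref{classes}, the class $N(\xi-[B'])$ lies in the image of $\rho$. By Proposition \ref{saturated}, so does $\xi-[B']$. This proves surjectivity.

Now let $\beta\in\Pic\cB$ be trivial on $\cM$, so that $\rho(\beta)=[B]$ for some divisor $B$ supported on $\Delta$. After inverting $|G|$, the class $\rho(\beta)$ comes from $\cX_0$. By Lemma \ref{eigen}, the divisor $B|_X$ has no component in any nontrivial eigenspace, so it is $A$-invariant. By Lemma \ref{components}, $B=\sum c_{ij}\Delta_{ij}$ for some integers $c_{ij}$. By \eqref{classes} and the equality $K=K_0$, the class $\beta$ is a combination of the relations \eqref{relations}. Conversely these relations hold on $\cM$, by \eqref{classes}. Theorem \ref{FV} completes the proof.
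\end{proof}

\begin{remark}\label{rigid}
For $u=(q,\chi)$, the group $G$ acts on $\tau(u)$ through the character $(\deg u+1-h)\chi$, and it acts trivially on $\Pic\cM_h$. This defines a homomorphism $\Pic\cM\to G^\vee$, whose kernel is the Picard group of the rigidified stack. If some $n_i$ equals $1$, this homomorphism is surjective, because it sends $\langle u,e_i\rangle$ to $\chi$.
\end{remark}

\begin{example}
For uniform cyclic covers of degree $s$ we have $r=1$, $\Lambda=\Z u$ and $e_1=su$. By \eqref{expand}, $\tau(-e_1)=-s\tau(u)+\binom{s+1}{2}\langle u,u\rangle$. So for $h\geq2$ and $\chara k\neq2$,
\[
\Pic\cM\cong\Pic\cM_h\oplus\Z\oplus\begin{cases}\Z/2s& s\text{ odd},\\ \Z/s& s\text{ even}.\end{cases}
\]
This is the answer of \cite{PTT}, now for any positive number of branch points and in positive characteristic as well.
\end{example}

\begin{example}\label{kummer}
Without total ramification, $\Pic\cM$ need not be generated by $\pi^*\Pic\cM^{\et}$ and the classes $\tau(u)$. Take $h=2$, $G=\Z/2\times(\Z/2)^4$, $r=1$, $\gamma_1=(1,0)$ and $n_1=2$. Consider a component on which the $E$-cover is connected, so that the curves carry a full level $2$ structure.

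The fiber $X$ is the blow-up of $\Pic^1C$ at the sixteen theta characteristics $\theta$. These are fixed by the monodromy, so each exceptional curve $E_\theta$ sweeps out a divisor in $\cX$. Fix $\theta_0$. To $\xi\in\Pic\cX$ attach the function
\[
\theta\mapsto(\xi\cdot E_\theta-\xi\cdot E_{\theta_0})\bmod2
\]
on a $4$-dimensional affine space over $\mathbb{F}_2$. The difference is an integer, because $\xi$ descends to $X$ after a twist by some $L_u|_x$, and a multiple of $L_u|_x$ comes from $X_0$.

The function vanishes for $\tau(u)$ and for classes from $\cX^{\et}$, since on the fiber multiples of these also come from $X_0$. The components of $\Delta$ in $X$ are the strict transforms of the translates of $C\subset\Pic^1C$ by the points $\eta\in J[2]$. They meet $E_\theta$ in $h^0(\theta\otimes\eta)$ points, and modulo $2$ this is a quadratic function of $\theta$. For the divisor swept out by one exceptional curve, the function is instead a constant plus the characteristic function of a point, which has degree $4$. So the class of this divisor on $\cM$ lies outside the subgroup in question.
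\end{example}

\subsection{Covers of elliptic curves}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Here we can follow the method of \cite{PTT}. The spaces $H^0(C,L_{e_i})$ form a vector bundle of rank $n_i$ on $\cB$. The stack $\cX$ is the open subset of their direct sum where each section $s_i$ is nonzero. The locus $s_i=0$ is a divisor only if $n_i=1$, and then its class is $\tau(e_i)+\lambda=\tau(-e_i)$. So $\Pic\cX$ is the quotient of $\Pic\cB$ by these classes, and it remains to divide by the components of $\Delta$. If $m_{ij}=1$, then $\Delta_{ij}$ is irreducible, and its class is given by \eqref{classes}.

Suppose that $i<j$ and $n_i=n_j=1$. Put $m=m_{ij}$ and $v=(e_i-e_j)/m$. The elements $u$ in \eqref{rel1} for this pair are the $dv$ with $d\mid m$. Let $Z_d$ be the preimage of $J[d]$ under the section $L_v$ of the relative Jacobian. It is the theta divisor of the line bundle $L_{dv}$ of degree $0$, so its class is $-\tau(dv)-\lambda$. We have $Z_m=\Delta_{ij}$ scheme-theoretically, and $Z_d$ is the open and closed part of it where the order of $\eta$ divides $d$. By M\"obius inversion, the $Z_d$ span the same group as the components of $\Delta_{ij}$. This gives the relations \eqref{rel1}.

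Suppose that $m_{ii}=2$, which means that $n_i=2$ and $v=e_i/2\in\Lambda$. The line bundle $L_v$ has degree $1$, so it equals $\cO(y)\otimes\det R\Gamma(C,L_v)$ for a unique section $y$. Hence $L_v|_y=\tau(v)$. The divisor $\Delta_{ii}$ has two components. The one with $\eta=0$ is the locus $D_i=2y$, which is cut out by the linear equation $s_i(y)=0$. Its class is $L_{e_i}|_y=2\tau(v)$. This class and $[\Delta_{ii}]$ span the same group as the two components, which gives \eqref{rel2}. We conclude by Theorem \ref{FV}.
\end{proof}

For the stacks considered in \cite[Theorem 3]{Pag} we obtain a closed formula.

\begin{corollary}\label{order}
Let $h=1$, assume total ramification, and suppose that all $n_i$ equal $1$. Let $c$ be the greatest common divisor of $12$ and of the numbers $d^2-1$, where $d$ divides some $m_{ij}$. Then the Picard group of the rigidification of $\cM$ has order
\[
c\,|G|^n\Big/\prod_{i<j}m_{ij}^2 .
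\]
\end{corollary}

\begin{proof}
Put $v_{ij}=(e_i-e_j)/m_{ij}$ for all $i<j$. By \eqref{expand} and \eqref{serre}, $\tau(dv_{ij})=d^2\tau(v_{ij})$. So in $\Pic\cB$ the relations \eqref{relations} and \eqref{rel1} are equivalent to
\[
\tau(-e_i)=0,\qquad\tau(v_{ij})=-\lambda,\qquad c\lambda=0 .
\]
The rule $\tau(u)\mapsto u\otimes u$ identifies $\Pic\cB/\langle\lambda\rangle$ with the lattice of symmetric tensors in $\Lambda\otimes\Lambda$. The tensors $e_i\otimes e_i$ and $v_{ij}\otimes v_{ij}$ are independent, so $\lambda$ has order exactly $c$ in $\Pic\cM$. The symmetric tensors of $\Z^n$ have index $\prod m_{ij}^2$ in their span, and index $|G|^{n+1}$ in the whole lattice. Thus $\Pic\cM$ has order $c\,|G|^{n+1}/\prod m_{ij}^2$, and we apply Remark \ref{rigid}.
\end{proof}

For bielliptic curves of genus $g$ with ordered branch points, this order is $3$ if $g=2$, and $3\cdot4^g$ if $g\geq3$.

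\section{Moduli spaces of admissible double covers}

Let $\overline{\cM}$ be the smooth proper stack that compactifies $\cM$ by admissible $G$-covers \cite{ACV}. We begin with a statement that holds for any $G$.

\begin{corollary}\label{boundary}
Let $h\geq2$ and assume total ramification. If $\overline{\cM}$ has $b$ irreducible boundary divisors, their classes give an exact sequence
\[
0\to\Z^b\to\Pic\overline{\cM}\to\Pic\cM\to0 .
\]
The rank of $\Pic\overline{\cM}$ is $b+r$ if $h=2$, and $b+r+1$ if $h\geq3$.
\end{corollary}

\begin{proof}
We must show that an invertible function on $\cM$ is constant. Its divisor on $\cX$ is supported on $\Delta$ and has trivial class. As in the proof of Theorem \ref{main}(1), it has the form $\sum c_{ij}\Delta_{ij}$. The classes $[\Delta_{ij}]$ are independent, by \eqref{classes} and Proposition \ref{saturated}. So the function is invertible on $\cX$, and comes from $\cM_h$.

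It is then constant, because the boundary classes of $\overline{\cM}_h$ are independent. This is classical over $\mathbb{C}$, in rational cohomology, and follows over $k$ by smooth and proper base change. Finally, $Q(\Lambda)$ has rank $r(r+3)/2$, and the $r(r+1)/2$ relations \eqref{relations} are independent. This gives the rank.
\end{proof}

Now take $G=\Z/2$, $r=1$ and $\gamma_1=1$. A double cover of genus $g\geq2h$ has $n=2g-4h+2$ branch points, which are unordered.

\begin{corollary}\label{double}
Let $\chara k\neq2$, $h\geq2$ and $g\geq2h$. The moduli stack of admissible double covers of genus $g$ of curves of genus $h$ has Picard number
\[
(h+1)(g-2h)+\Big\lfloor\frac{5h}{2}\Big\rfloor+\begin{cases}3&\text{if }h=2,\\4&\text{if }h\geq3.\end{cases}
\]
In particular, \cite[Conjecture 1]{Pag} holds.
\end{corollary}

\begin{proof}
We count the boundary divisors. A separating node of the base has a type $(a,d)$, where $a$ is the genus of one side and $d$ is the number of branch points on it. We identify $(a,d)$ with $(h-a,n-d)$, and exclude $(0,0)$ and $(0,1)$. This leaves $\lceil(h+1)(n+1)/2\rceil-2$ types.

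The covers of the two sides can be glued in only one way, up to isomorphism. The moduli of branched double covers of pointed curves are irreducible, by Proposition \ref{structure} in positive genus and trivially in genus $0$. So each type gives one divisor, except for the $h$ types $(a,0)$ with $1\leq a\leq h$. By (M) each of these gives two, according to whether the \'etale cover of the unmarked side is trivial.

A nonseparating node gives one divisor where the cover is branched at the node, and one where it is not. In the second case, a cover of the normalization can be glued over the two preimages $p,q$ of the node in two ways. These correspond to the square roots of $s(p)/s(q)$, where $s$ is the equation of the branch divisor. This quantity has a simple zero when a branch point meets $p$, so the two gluings lie on the same component. In total
\[
b=\Big\lceil\frac{(h+1)(n+1)}{2}\Big\rceil+h=(h+1)(g-2h)+\Big\lfloor\frac{5h}{2}\Big\rfloor+2,
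\]
and we apply Corollary \ref{boundary}.
\end{proof}

The number of boundary divisors stated in \cite[Section 4]{Pag} for $h>1$ exceeds ours by one, which does not affect the conjecture. In characteristic $0$ and for large $g$, the rank of $\Pic\cM$ used in this proof is already given by \cite{PTT}.

\section{Appendix - Endomorphisms of Jacobians of abelian covers}

We prove the result used in Lemma \ref{eigen}. Over $\mathbb{C}$ it is closely related to Looijenga's work on Prym representations \cite{Loo}. We argue by degeneration, in order to include positive characteristic.

\begin{lemma}\label{end}
Let $C$ be the generic curve of genus $h\geq2$, and let $\hat J$ be the Jacobian of its connected \'etale $H$-cover. Let $\theta$ be a nontrivial character of $H$, with idempotent $p_\theta\in\fo[H]$. Then $p_\theta(\End\hat J\otimes\fo)p_\theta$ is a free $\fo$-module with basis $p_\theta$.
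\end{lemma}

\begin{proof}
The $\theta$-eigenspace of the first cohomology of the cover has dimension $2h-2>0$, so $p_\theta\neq0$ in $\End\hat J\otimes\fo$. Our module is thus a nonzero, finite, torsion-free $\fo$-algebra with unit $p_\theta$. As $\fo$ is integrally closed, it is enough to show that its rank is at most $1$. This rank does not change if we replace the $H$-cover by its quotient by $\ker\theta$, which is a cyclic cover of degree $s$, the order of $\theta$.

Take a generic curve $C_1$ of genus $h-1$, and attach an elliptic curve $C_2$ at one point. Consider an \'etale cyclic cover of degree $s$ of the union that is trivial over $C_1$ and connected over $C_2$. It extends over the versal deformation of $C_1\cup C_2$. By (M), all characters of order $s$ on the generic curve are conjugate. So we may identify the geometric generic fiber of this family with our cyclic cover, after extending the ground field.

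The special fiber has compact type. Its Jacobian is the product of $J(C_1)^s$, whose factors are permuted cyclically, and an elliptic curve on which the group acts trivially. Endomorphisms specialize injectively, so our rank is at most that of $\End J(C_1)$. An endomorphism of $J(C_1)$ commutes with an open subgroup of the monodromy on the Tate module, so it is a scalar by (M). Hence $\End J(C_1)=\Z$.
\end{proof}

\end{document}
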